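# Exact Kondo Energy of the Periodic Anderson–Hubbard Model at Weak Hybridization and at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kondo energy and the valence of the periodic Anderson–Hubbard model without the Gutzwiller approximation. For every conduction-band repulsion $U_d$, filling and dimension, both are of order $v^2$ in the hybridization. We give the exact coefficients and bound the energy coefficient within a factor of four by the one-electron spectrum of the Hubbard band. There is no Brinkman–Rice quenching. At half-filling, large $U_d$ and high connectivity we solve the model in closed form, with errors bounded uniformly in the lattice. Increasing $U_d$ can drive the system *into* a Kondo singlet phase. For a deep $f$-level it can multiply the Kondo energy by four, and this factor is optimal.

---

Repulsion among the electrons that screen a lattice of local moments has two opposing effects. It hinders the charge transfer on which hybridization relies, and it supplies better developed spins for singlet formation. Itai and Fazekas [1], extending Gutzwiller treatments of the Anderson lattice [2], concluded that the first effect wins. For a constant density of states of width $W$ they obtained the Kondo energy

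$$E_K^{\rm G}=Wn_d\,q_d\exp\left\{-\frac{\mu_0(U_d)-\epsilon_f}{4v^2/W}\right\},\tag{1}$$

and a valence deficit $1-n_f$ proportional to it. Here $q_d$ and $\mu_0$ are the Gutzwiller narrowing factor and chemical potential of the band. The scale (1) decreases with $U_d$, and at half-filling it vanishes for $U_d\ge2W$. Hagymási, Itai and Sólyom [3] extended this picture to finite $U_f$. Their diagonalization of short chains gave a power law instead of an exponential, which they tentatively attributed to the system size.

Other methods point to an enhancement. It was found perturbatively for an impurity [4], and numerically within dynamical mean-field theory for the lattice [5] and the impurity [6]. Ref. [6] also observed that an impurity forms a local singlet in a Mott host. Numerical work on the Kondo–Hubbard lattice likewise shows that repulsion favours singlets [7]. All these results are perturbative, approximate or numerical. Here we prove statements about the true ground state. A $v^2$ term, a Schrieffer–Wolff reduction [8] and a Doniach-type competition [9] are all expected on formal grounds. What we add is the exact coefficient for an arbitrary, possibly gapless and degenerate, interacting host, together with a controlled closed-form solution in the region where (1) vanishes.

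We consider the model of Ref. [1] on a lattice of $L$ sites in any dimension,

$$\mathcal H=\mathcal H_d+\epsilon_f\sum_j\hat n^f_j-v\sum_j(B_j+B_j^\dagger),\qquad B_j=\sum_\sigma d^\dagger_{j\sigma}f_{j\sigma},\tag{2}$$

$$\mathcal H_d=\sum_{ij\sigma}t_{ij}d^\dagger_{i\sigma}d_{j\sigma}+U_d\sum_j\hat n^d_{j\uparrow}\hat n^d_{j\downarrow}.$$

Double $f$-occupancy is excluded ($U_f=\infty$). The hopping is Hermitian, translation invariant and absolutely summable, with $t_{jj}=0$. Its band $\epsilon_k$ has width $W$, so $\|t\|\le W$. There are $2n$ electrons per site, with $1/2\le n\le1$, and $n_d=n-1/2$. As in Ref. [1], the Kondo energy is the gain in ground-state energy per site due to the coupling:

$$E_K=\mathcal E(0)-\mathcal E(v).$$

Let $P_j$ project on an empty $f$-orbital, $Q_j$ on an empty $d$-orbital, and $\Pi_j$ on the local $d$–$f$ singlet. Dropping the site index,

$$B=PB(1-P),\qquad B^\dagger B=Q(1-P)+2\Pi\le2 .\tag{3}$$

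We first work in the infinite system, where $\mathcal E(v)$ is the minimum energy density over translation- and gauge-invariant states of density $2n$. The exact Hubbard energy is convex in the density. Let $\mu$ be its right derivative at density $2n_d$. Our only assumption is $\Delta_f=\mu-\epsilon_f>0$.

Write $\mathcal H_0$ for (2) at $v=0$. By convexity, every periodic state of density $2n$ satisfies

$$\langle\mathcal H_0\rangle/L\ge\mathcal E(0)+\Delta_f\langle P\rangle .\tag{4}$$

In a ground state, (3), (4) and the Schwarz inequality give

$$0\le E_K\le2v\sqrt{\langle P\rangle\langle B^\dagger B\rangle}-\Delta_f\langle P\rangle\le\frac{v^2\langle B^\dagger B\rangle}{\Delta_f},\qquad 1-n_f=\langle P\rangle\le\frac{8v^2}{\Delta_f^2}.\tag{5}$$

Let $\mathcal G$ be the set of minimizing states at $v=0$. In each $\omega\in\mathcal G$ the $f$-orbitals are singly occupied and the $d$-electrons are in a Hubbard ground state. The $f$-spins are unconstrained and may be entangled with the band. Consider the operators

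$$A=\sum_\sigma a_\sigma f_{0\sigma},$$

where $a_\sigma$ is a local polynomial in the $d$-operators which adds one electron. Give them the scalar product $(A,A')=\omega(A^\dagger A')$, and put $\mathcal LA=[\mathcal H_0,A]$.

We need two consequences of energy minimization (cf. [10]). Both follow by repeating a small local operation on a sparse sublattice.

First, unitary operations show that any minimizer, at any $v$, has $\langle[\mathcal H,X]\rangle=0$ for every local number-conserving $X$. Thus $\omega$ is stationary, and $\mathcal L$ generates a unitary group on the completed space. Local operators form a core for this generator; the standard argument [11] applies equally to even fermion interactions.

Second, apply the operation with Kraus operators $\sqrt s\,A$ and $(1-sA^\dagger A)^{1/2}$. To first order in $s$, it raises $\mathcal H_0$ by $s(A,\mathcal LA)$ and creates $s(A,A)$ $f$-holes. Hence (4) gives $\mathcal L\ge\Delta_f$. We can therefore define

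$$\Phi(\omega)=(B,\mathcal L^{-1}B)=\sup_A\left[2\,{\rm Re}\,(A,B)-(A,\mathcal LA)\right],\qquad\Phi=\sup_{\omega\in\mathcal G}\Phi(\omega).\tag{6}$$

For a lower bound on $E_K$, transform $\omega$ with $\exp[v\sum_j(A_j-A_j^\dagger)]$, where the $A_j$ are the translates of $A$. Terms which change any $f$-occupancy have zero expectation. This removes the first order and all second-order terms with two different sites $j$. The Taylor remainder consists of nested local commutators and is $O(v^3)$ per site. Therefore

$$E_K\ge v^2\left[2\,{\rm Re}\,(A,B)-(A,\mathcal LA)\right]-O(v^3),\tag{7}$$

so $\liminf E_K/v^2\ge\Phi$.

For the converse, let $\omega_v$ be a ground state at hybridization $v$. Stationarity gives

$$\omega_v(\mathcal LA)=v\sum_j\omega_v([B_j+B_j^\dagger,A]).$$

The sum is finite. Apart from $B_0^\dagger A$, each term has $P_0$ as a left factor, so its expectation is $O(v)$ by (5). The residual $R=B_0-\mathcal LA$ also satisfies $R=P_0R$. Consequently

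$$\left|\frac{\omega_v(B_0)}v-\omega_v(B_0^\dagger A)\right|\le\frac{\sqrt8}{\Delta_f}\,\omega_v(R^\dagger R)^{1/2}+O(v).\tag{8}$$

Any sequence $v\to0$ has a subsequence along which $\omega_v$ converges to some $\omega\in\mathcal G$. By the core property, $A$ can be chosen to make $\omega(R^\dagger R)$ arbitrarily small, and then $A$ is close to $\mathcal L^{-1}B$. Along this subsequence, (8) gives $\omega_v(B_0)/v\to\Phi(\omega)\le\Phi$.

Now $E_K$ is convex in $v$, with derivative $2\,{\rm Re}\,\omega_v(B_0)$ almost everywhere. Integration gives the upper bound matching (7). It is also convex in $\epsilon_f$, with slope $1-n_f$, and slopes of convex functions converge wherever the limit is differentiable. We arrive at

$$E_K=v^2\Phi+o(v^2),\qquad1-n_f=v^2\frac{\partial\Phi}{\partial\epsilon_f}+o(v^2).\tag{9}$$

The second formula holds for all but countably many $\epsilon_f$. For every $\epsilon_f<\mu$, (5) gives $E_K^2/8v^2\le1-n_f\le8v^2/\Delta_f^2$.

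Equations (6) and (9) are our first main result. They replace (1) and the accompanying valence formula throughout the range of $U_d$ and $n$ considered in Ref. [1]. To see what they imply, let $\rho_+(E)$ be the spin-averaged local electron-addition spectrum of a Hubbard ground state. Put

$$\Phi_0=\sup\int_\mu^\infty\frac{\rho_+(E)\,dE}{E-\epsilon_f},$$

with the supremum over translation-invariant Hubbard ground states of density $2n_d$. Then

$$\Phi_0\le\Phi\le4\Phi_0,\qquad\text{and}\quad\Phi\le2\Phi_0\ \text{ if all these states have zero entropy per site.}\tag{10}$$

To prove this, take $a_\sigma=([\mathcal H_d,\cdot\,]-\epsilon_f)^{-1/2}d^\dagger_{0\sigma}$, a limit of local operators in the norm $\omega(a^\dagger a)^{1/2}$. The contraction $a\mapsto af_{0\sigma}$ intertwines the time evolutions, so

$$\Phi(\omega)=\Big\|\sum_\sigma a_\sigma f_{0\sigma}\Big\|^2=\sum_{\sigma\sigma'}\omega(a_\sigma^\dagger a_{\sigma'}f^\dagger_{0\sigma}f_{0\sigma'}).$$

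The positive matrix $\omega(a^\dagger_\sigma a_{\sigma'})$ has trace $2\int\rho_+\,dE/(E-\epsilon_f)\le2\Phi_0$. The triangle inequality bounds $\Phi(\omega)$ by twice this trace. Independent unpolarized $f$-spins give half the trace. If the band and the $f$-spins are in a product state, or a mixture of such states, $\Phi(\omega)$ is at most the trace itself.

For the last assertion of (10) we use the squashed entanglement. It is superadditive, is bounded by the entropy of either party, and vanishes only for separable states [12]. Tile a large box by copies of a finite block. The sum of the $d$–$f$ entanglements of the blocks is at most the $d$-entropy of the box, which is subextensive by hypothesis. Every block is therefore separable, which completes the proof.

Thus $v^2\Phi_0$ is gained without any spin correlation. Magnetic order can at most double it, and anything further requires entanglement with a host that has residual entropy.

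If the Hubbard ground state is unique and pure, then $\omega$ is a product with a spin-symmetric host, and $\Phi=\Phi_0$. This applies at $U_d=0$ when the Fermi surface has measure zero. For the constant density of states it gives

$$\Phi=\frac1W\ln\frac{W/2-\epsilon_f}{\mu-\epsilon_f}.$$

At any $U_d$, the spectrum $\rho_+$ has weight $1-n_d$ and first moment $-K/2+U_d(n_d-\nu_d)$. Here $K$ is the kinetic energy per site and $\nu_d\ge0$ the double occupancy. For the constant density of states $K\ge-Wn_d(1-n_d)$, and Jensen's inequality yields

$$\Phi\ge\frac{1-n_d}{n_dW/2+U_dn_d/(1-n_d)-\epsilon_f}.\tag{11}$$

At half-filling the right side is $1/[2(U_d+W/4-\epsilon_f)]$. Neither $E_K$ nor $1-n_f$ is quenched at $U_d=2W$, or at any finite $U_d$.

We turn to the half-filled case at strong coupling, where we can go beyond the limit $v\to0$. Take any finite periodic lattice with $2L$ electrons. Write $U=U_d$ and

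$$D=U-\epsilon_f,\qquad J=2v^2/D,\qquad\eta=(W+v)/U.$$

Assume $\eta\le1/20$ and $\epsilon_f\le U/2$. From now on $C$ denotes absolute constants, independent of the lattice, its size and its dimension. We add a Zeeman term $-b\sum_j\ell_j^z$ with $b\ge0$, where $\boldsymbol\ell_j=\mathbf s_j+\mathbf S_j$ is the sum of the $d$- and $f$-spins. Define

$$\mathcal H_s=\frac2U\sum_{i\ne j}|t_{ij}|^2\left(\mathbf s_i\cdot\mathbf s_j-\tfrac14\right)-\sum_j(J\Pi_j+b\ell^z_j),\qquad r_1=\eta\left(J+\frac{W^2}U\right).$$

We shall prove the operator inequality

$$\mathcal H-L\epsilon_f\ge\mathcal H_s-CLr_1,\tag{12}$$

and, for every state $\phi$ with all orbitals singly occupied,

$$\mathcal E\le\epsilon_f+\langle\phi|\mathcal H_s|\phi\rangle/L+Cr_1 .\tag{13}$$

The Zeeman term is common to both sides and commutes with the unitary used below, so we omit it in the proof.

Let $N_P=\sum P_j$ and $N_Q=\sum Q_j$. At half-filling the number of doubly occupied $d$-orbitals is $N_2=N_P+N_Q$. The atomic energy is therefore $L\epsilon_f+\mathcal H_{\rm at}$, with

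$$\mathcal H_{\rm at}=UN_Q+DN_P\ge UN_2/2.$$

Split $d_{j\sigma}=h^\dagger_{j\sigma}+c_{j\sigma}$, where $c_{j\sigma}=d_{j\sigma}\hat n^d_{j,-\sigma}$, and put $\tilde c_{j\sigma}=\sum_it_{ji}c_{i\sigma}$. The hopping becomes $T_0+\sum_j(X_j+X_j^\dagger)$, with

$$T_0=\sum_{ij\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}-h^\dagger_{j\sigma}h_{i\sigma}),\qquad X_j=\sum_\sigma\tilde c^\dagger_{j\sigma}h^\dagger_{j\sigma}=Q_jX_j .$$

Since $\sum c^\dagger c=2N_2$ and $\sum h^\dagger h=2N_Q$, we have $T_0\ge-4WN_2$. Anticommuting $\tilde c$ with $\tilde c^\dagger$ gives

$$X_j^\dagger X_j=2\sum_i|t_{ij}|^2\Pi_{ij}+\sum_{\sigma\sigma'}h_{j\sigma}h^\dagger_{j\sigma'}\Big(\sum_i|t_{ij}|^2c^\dagger_{i\sigma'}c_{i\sigma}-\tilde c^\dagger_{j\sigma'}\tilde c_{j\sigma}\Big).\tag{14}$$

Here $\Pi_{ij}\le\frac14-\mathbf s_i\cdot\mathbf s_j$ projects on the $d$–$d$ singlet. The factor $hh^\dagger$ has norm at most one and commutes with the other factors. By the Schwarz inequality and $\|t\|\le W$, the second term of (14), summed over $j$, is at most $8W^2N_2$.

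Put $\theta=10\eta\le1/2$ and complete the squares:

$$(1-\theta)UQ_j+X_j+X_j^\dagger\ge-\frac{X_j^\dagger X_j}{(1-\theta)U},\qquad(1-\theta)DP_j-v(B_j+B_j^\dagger)\ge-\frac{J(\Pi_j+Q_j/2)}{1-\theta}.$$

Summing these inequalities gives

$$\mathcal H-L\epsilon_f\ge\frac{\mathcal H_s}{1-\theta}+\left(\frac{\theta U}2-4W-\frac{16W^2}U-J\right)N_2 .$$

The bracket is nonnegative for $\eta\le1/20$, and $\|\mathcal H_s\|\le L(J+2W^2/U)$. This proves (12).

For (13), put $B_j'=B_j\Pi_j$ and use the trial state $e^\Theta\phi$, with

$$\Theta=\frac1U\sum_j(X_j^\dagger-X_j)+\frac vD\sum_j(B'_j-B_j'^\dagger).$$

Write $\partial Z=[Z,\Theta]$, and let $\mathcal H_1$ be the sum of the hopping and the hybridization. Then $\partial\mathcal H_{\rm at}=-\mathcal H_1'$, where

$$\mathcal H_1'=\sum_j(X_j+X_j^\dagger-vB_j'-vB_j'^\dagger),\qquad(\mathcal H_1-\mathcal H_1')\phi=0.$$

Taylor's formula gives, for the trial energy minus $L\epsilon_f$,

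$${\rm Re}\,\langle\mathcal H_1'\phi|\Theta\phi\rangle=-\sum_j\left(\frac{\|X_j\phi\|^2}U+\frac{v^2\|B_j'\phi\|^2}D\right)=\langle\phi|\mathcal H_s|\phi\rangle,$$

with a remainder of at most $\|\partial^2\mathcal H_1\|+\|\partial^2\mathcal H_1'\|$.

It remains to bound this remainder independently of the connectivity. The operators $\mathcal H_1$, $\mathcal H_1'$ and $\Theta$ consist of a fixed number of on-site sums and of sums $\sum\tilde t_{ij}o_io'_j$. Here $o,o'$ are bounded odd one-site operators, and $\tilde t$ is $t$ or its transpose. Odd operators on different sites anticommute, so $(\tilde to)_i=\sum_j\tilde t_{ij}o_j$ obeys

$$\{(\tilde to)_i^\dagger,(\tilde to)_i\}=\sum_j|\tilde t_{ij}|^2\{o_j^\dagger,o_j\},$$

and has norm at most $CW$.

For a bounded one-site operator $O_i$ of either parity, $\partial O_i$ consists of a fixed number of terms $(v/D)O_i'$ and $O''_i(\tilde to)_i/U$. Hence $\|\partial O_i\|\le C\alpha$, where $\alpha=W/U+v/D$. In $\partial^2O_i$, the only terms not directly bounded by $C\alpha^2$ are $O_i''(\tilde t\,\partial o)_i/U$. For these we use

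$$\sum_i\|(\tilde t\,\partial o)_i\psi\|^2\le W^2\sum_i\|(\partial o_i)\psi\|^2 .$$

It follows that $\sum_i\|(\partial^2O_i)\psi\|^2\le CL\alpha^4$ for every unit vector $\psi$. The Leibniz rule, the Schwarz inequality and $\|\tilde t\|\le W$ now bound the remainder by $CL(W+v)\alpha^2\le CLr_1$. This proves (13).

The spin problem depends on the dispersion through

$$\Gamma(q)=\frac1L\sum_k\epsilon_k\epsilon_{k+q}=\sum_j|t_{0j}|^2e^{iq\cdot j},\qquad\lambda=-\min_q\Gamma(q),\qquad\delta=\frac1L\sum_q|\Gamma(q)|.$$

The parameter $\lambda\ge0$ measures nesting, and $\delta$ is small at high connectivity. For $z$ hoppings of equal modulus, $\delta\le\Gamma(0)/\sqrt z$. Put $I=4\lambda/U$ and define the one-site minimum

$$F(J,b)=\min\left[\langle Y\rangle-\tfrac12I|\langle\mathbf s\rangle|^2\right],\qquad Y=-J\Pi-b\ell^z .\tag{15}$$

We claim that in every state

$$\frac{\langle\mathcal H_s\rangle}L\ge-\frac{\Gamma(0)}{2U}+F(J,b)-\frac{C\sqrt{\lambda\delta}}U .\tag{16}$$

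The proof measures a small fraction of the sites, an idea we take from Brandão and Harrow [13]. Let $-G$ be the negative part of the matrix $4|t_{ij}|^2/U$. Then $0\le G\le I$ and $G_{jj}=2\delta/U$. With $\Sigma=\sum_{i\neq j}G_{ij}\langle\mathbf s_i\cdot\mathbf s_j\rangle$, the spin-dependent exchange energy is at least $-\Sigma/2-3LG_{00}/8$.

Select each site independently with probability $\zeta\le1/2$. At a selected site, measure $\mathbf s_j$ along a random coordinate axis. Let $\boldsymbol\xi_j$ be $3/\zeta$ times the outcome, directed along that axis, and let $\boldsymbol\xi_j=0$ at other sites. Let $\chi_j$ indicate an unselected site, and put $\mathbf g=G\boldsymbol\xi$. With a prime for the post-measurement state and a bar for the average,

$$\overline{\sum_j\chi_j\,\mathbf g_j\cdot\langle\mathbf s_j\rangle'}=(1-\zeta)\Sigma,\qquad\frac1I\overline{\sum_j\mathbf g_j^2}\le\overline{\boldsymbol\xi\cdot G\boldsymbol\xi}\le\Sigma+\frac{9LG_{00}}{4\zeta}.$$

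Also $\overline{\chi_j\langle Y_j\rangle'}=(1-\zeta)\langle Y_j\rangle$. Writing $-\Sigma/2=\Sigma/2-\Sigma$ and minimizing over each $\mathbf g_j$, we obtain

$$-\frac\Sigma2+\sum_j\langle Y_j\rangle\ge\overline{\sum_j\frac{\chi_j}{1-\zeta}\left[\langle Y_j\rangle'-\frac{I|\langle\mathbf s_j\rangle'|^2}{2(1-\zeta)}\right]}-\frac{9LG_{00}}{8\zeta}.$$

Since $|\langle\mathbf s\rangle'|^2\le1/4$, each square bracket is at least $F-I\zeta/4$. The choice $\zeta=\frac12\sqrt{G_{00}/I}$ proves (16).

The expression in (15) is concave in the state and involves only operators which conserve the orbital occupancies. We may thus take a pure state of definite occupancy. Without one electron in each orbital its value is at least $-b/2-I/8$, which is no better than two parallel spins. The remaining states consist of the singlet with amplitude $\sqrt{1-\tau}$ and the Cartesian triplet with amplitude $\sqrt\tau(\mathbf u+i\mathbf w)$, where $\mathbf u^2+\mathbf w^2=1$. For them

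$$\langle\mathbf s\rangle=\sqrt{\tau(1-\tau)}\,\mathbf u+\tau\,\mathbf u\times\mathbf w,\qquad\langle\boldsymbol\ell\rangle=2\tau\,\mathbf u\times\mathbf w .\tag{17}$$

For $\tau\le1/2$, this gives $|\langle\mathbf s\rangle|^2\le\tau(1-\tau)\mathbf u^2(1+\mathbf w^2)\le\tau(1-\tau)$, with equality at $\mathbf w=0$. At $b=0$ a larger $\tau$ cannot help, because $|\langle\mathbf s\rangle|^2\le1/4$. Minimizing over $\tau$ gives

$$F(J,0)=-J-\frac I8\,[\max(1-x,0)]^2,\qquad x=\frac{2J}I=\frac{v^2U_d}{\lambda(U_d-\epsilon_f)} .\tag{18}$$

For the matching upper bound, rotate a one-site state about the $z$-axis by the angle $q_0\cdot j$, where $\Gamma(q_0)=-\lambda$. The resulting product state has the energy per site

$$-\frac{\Gamma(0)}{2U}+\langle Y\rangle-\frac I2|\langle\mathbf s^\perp\rangle|^2+\frac{2\Gamma(0)}U\langle s^z\rangle^2 .\tag{19}$$

At $b=0$ we choose $\langle\mathbf s\rangle$ in the $xy$-plane and attain (18). Combining this with (12), (13) and (16), and subtracting the result for $v=0$, we find

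$$\left|E_K-\frac{v^2\,\kappa(x)}{2(U_d-\epsilon_f)}\right|\le Cr,\qquad\kappa(x)=\begin{cases}2+x,&x\le1,\\[2pt]4-1/x,&x\ge1,\end{cases}\tag{20}$$

where $r=r_1+\sqrt{\lambda\delta}/U$. This is our second main result.

It becomes exact in any limit in which $r/J\to0$ while $\Gamma(0)/UJ$ stays bounded. An example is to fix $v$, $\Gamma(0)$ and $\gamma=U_d/|\epsilon_f|$ with $\epsilon_f<0$, and to let $U_d\to\infty$ and then $\delta\to0$. In such a limit, with $\epsilon_f<0$, we also obtain

$$\langle\Pi\rangle\to p=\min\left(1,\frac{1+x}2\right),\qquad1-n_f\simeq\frac{2v^2p}{(U_d-\epsilon_f)^2}.\tag{21}$$

Indeed, applying (16) with another coupling $J'$ to the true ground state gives $(J'-J)\langle\Pi\rangle\le F(J,0)-F(J',0)+Cr$. Letting $J'$ approach $J$ from both sides after the limit gives $p=-\partial F/\partial J$. The valence follows in the same way from the concavity of $\mathcal E$ in $\epsilon_f$.

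For $x>1$ every site therefore forms a singlet. If $\lambda<v^2$, this phase is entered, with a jump in the second derivative of the energy, when $U_d$ *increases* through

$$U_d^c=\frac{\lambda|\epsilon_f|}{v^2-\lambda}.\tag{22}$$

The reason is that the superexchange $I$ falls faster with $U_d$ than the Kondo exchange $J$.

The same calculation gives the field at which the singlet phase begins to magnetize. By (17), the expression in (15) is at least

$$-J+\tau\left[(J-I/2)\mathbf u^2+J\mathbf w^2-2b|\mathbf u||\mathbf w|\right].$$

The bracket is nonnegative for $b^2\le J(J-I/2)$, so up to this field the energy changes only by $o(J)$. At larger fields, take $\mathbf u\perp\mathbf w$ in the $xy$-plane, making the bracket negative. For small $\tau$, (19) then lies below the singlet energy, since its last term is $O(\tau^2)$. The energy is concave in $b$. Hence the limiting magnetization vanishes below, and is positive above, the thermodynamic spin gap

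$$\Delta_s=\frac{2v^2}{U_d-\epsilon_f}\sqrt{1-\frac1x}.\tag{23}$$

These results apply under the assumptions of Ref. [1], namely $v\ll W$ and a constant density of states. To see this, divide the range of one momentum component into an even number $M$ of equal intervals. On the $i$th interval let $\epsilon_k$ be a symmetric triangle of height $\sigma_iW/2$, with equally many signs $\sigma_i=\pm1$. The density of states is exactly constant, and the hopping is summable.

Choose the signs at random, but impose $\sigma_{i+M/2}=-\sigma_i$ for a fraction $\beta$ of the pairs, and flip $O(\sqrt M)$ signs to restore the balance. By the bounded-difference inequality, with high probability the sign autocorrelation tends to $-\beta$ at lag $M/2$, and uniformly to zero at all other nonzero lags. The function $\Gamma(q)$ interpolates between neighbouring lags with nonnegative weights of maximum $W^2/12$. Thus $\delta\to0$ and $\lambda\to\beta W^2/12$ as $M\to\infty$. Any $\lambda\in[0,W^2/12]$ can be realized, so (22) occurs for arbitrarily small $v/W$. In particular, the density of states alone does not determine $E_K$.

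We can now compare with $U_d=0$ at half-filling, in the infinite system with a Fermi surface of measure zero. Let $\epsilon_f\to-\infty$ at fixed $v$. By (5), $\langle P\rangle\to0$ and the band energy tends to its minimum. The state therefore tends to the Fermi sea times a spin state, and $\langle B^\dagger B\rangle\to1/2$. The upper bound (5) is matched by the trial state leading to (7) with $A=B/|\epsilon_f|$, whose remainder is $O(\epsilon_f^{-2})$. Hence $E_K(U_d=0)\simeq v^2/2|\epsilon_f|$. This trial state may have all $f$-spins parallel, so at $U_d=0$ there is no spin gap of order $J$.

Together with (20), this gives, for $|\epsilon_f|\to\infty$ and then $\delta\to0$,

$$\frac{E_K(U_d=\gamma|\epsilon_f|)}{E_K(U_d=0)}\longrightarrow\frac{\kappa(x)}{1+\gamma},\qquad x=\frac{v^2\gamma}{\lambda(1+\gamma)} .\tag{24}$$

The ratio exceeds one for all $0<\gamma<1$, where (1) predicts zero. It approaches four when $\gamma\to0$ and $\lambda/(v^2\gamma)\to0$. No larger factor is possible for a deep level: since $\mu\ge-W$, (5) gives $E_K\le2v^2/(|\epsilon_f|-W)$ for every $U_d$.

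The enhancement does not require high connectivity. On the simple cubic lattice the spin-$\frac12$ Heisenberg ground state has Néel order [14]. There are consequently states with the ground-state energy density and a staggered moment $m>0$ [15]. Placing the $f$-spins antiparallel to this moment gives $\langle\Pi\rangle=\frac14+\frac m2$. By (12) and (13), the ratio in (24) then has lower limit at least $(1+2m)/(1+\gamma)$, which exceeds one for $\gamma<2m$. The same inequalities give $E_K\to0$ as $U_d\to\infty$. For every $v>0$ and a sufficiently deep $f$-level, the exact Kondo energy on the cubic lattice is therefore non-monotonic in $U_d$.

Some limits of these results should be stated. Equation (9) gives no rate of convergence, and $\Phi$ is expressed through the Hubbard ground states, which are in general not known explicitly. We have not determined the exponentially small coherence scale of a paramagnetic metal, whose contribution to the energy is hidden in the $o(v^2)$ term. Equations (21)–(24) need $U_d^2J\gg W^3$ and high connectivity, and the transition is proved to be sharp only in that limit. Néel order at fixed large $U_d$ has recently been reported for the pure Hubbard model [16]. We neither use that result nor extend it to $v\neq0$.

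In summary, the exact Kondo energy and valence deficit of the Anderson–Hubbard lattice obey (9) for every $U_d$ and filling, and never undergo a Brinkman–Rice collapse. At half-filling and strong coupling they are given by (20) and (21). Once $U_d$ has localized the conduction electrons, their spins are available for singlet formation. The repulsion can then raise the Kondo energy by up to a factor of four and open the spin gap (23).

---

[1] K. Itai and P. Fazekas, Phys. Rev. B **54**, R752 (1996); cond-mat/9602056.

[2] T. M. Rice and K. Ueda, Phys. Rev. B **34**, 6420 (1986); P. Fazekas and B. H. Brandow, Phys. Scr. **36**, 809 (1987).

[3] I. Hagymási, K. Itai, and J. Sólyom, arXiv:1106.4999 and arXiv:1207.0381.

[4] G. Khaliullin and P. Fulde, Phys. Rev. B **52**, 9514 (1995).

[5] T. Schork and S. Blawid, cond-mat/9706225; T. Schork, S. Blawid, and J. Igarashi, cond-mat/9902091.

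[6] W. Hofstetter, R. Bulla, and D. Vollhardt, Phys. Rev. Lett. **84**, 4417 (2000).

[7] N. Shibata, T. Nishino, K. Ueda, and C. Ishii, Phys. Rev. B **53**, R8828 (1996); M. Feldbacher, C. Jurecka, F. F. Assaad, and W. Brenig, cond-mat/0107037.

[8] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988). For a volume-uniform Hubbard–Heisenberg comparison due to Miyao, see the account in Ref. [16].

[9] S. Doniach, Physica B **91**, 231 (1977).

[10] O. Bratteli, A. Kishimoto, and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer), Sec. 6.2.1.

[12] M. Christandl and A. Winter, J. Math. Phys. **45**, 829 (2004); F. G. S. L. Brandão, M. Christandl, and J. Yard, Commun. Math. Phys. **306**, 805 (2011).

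[13] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[14] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[15] T. A. Kaplan, P. Horsch, and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).

[16] A. Mishra and A. Senthilkumar, arXiv:2612.23527.
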